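\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\from}{\colon}
\newcommand{\SL}{\operatorname{SL}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{Non-standard bi-orders by iterating the monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson and Segerman proved that the fundamental group of an untwisted hyperbolic once-punctured torus bundle has a non-standard bi-order.
We give a short proof: write down one bi-order on the fiber group, ignoring the monodromy, and take its limit under iteration of the monodromy.
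The only inputs are the Magnus embedding and the Jordan normal form.
The proof works in every positive genus, provided that the eigenvalues of the monodromy on homology are real and positive.
We also give short proofs of Johnson and Segerman's results on maximal convex subgroups.
\end{abstract}

\maketitle

\section{Introduction}

To bi-order the fundamental group of a surface bundle over the circle, one must bi-order the group of the fiber in a way that the monodromy preserves.
The usual source of such orders is the lower central series.
This paper concerns orders that do not come from that series.

\begin{definition}
A \emph{bi-order} on a group is a strict total order preserved by multiplication on either side.
A subgroup is \emph{convex} if it contains every element lying between two of its elements.
A \emph{maximal convex subgroup} is one that is maximal among the proper convex subgroups.
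\end{definition}

We write $[f,g]=fgf^{-1}g^{-1}$.
The lower central series of a group $G$ is given by $G_1=G$ and $G_{k+1}=[G,G_k]$.

\begin{definition}[\cite{JS,KR}]
A bi-order on a free group $G$ is \emph{standard} if every $G_k$ is convex.
A bi-order on $G\rtimes_h\ZZ$ is \emph{standard} if its restriction to $G$ is standard.
\end{definition}

Throughout, $M$ is an untwisted hyperbolic punctured torus bundle.
So $\pi_1(M)\cong G\rtimes_h\ZZ$, where $G$ is free of rank two, and the map $h_+\in\SL(2,\ZZ)$ induced by $h$ on $G/G_2$ has eigenvalues $\lambda>1$ and $1/\lambda$.
Johnson and Segerman~\cite{JS} prove three theorems about $\pi_1(M)$.
The first two restrict the largest convex subgroups.

\begin{theorem}[\cite{JS}]\label{Thm:Top}
For every bi-order on $\pi_1(M)$, the maximal convex subgroup of $\pi_1(M)$ is $G$, and the maximal convex subgroup of $G$ is $G_2$.
\end{theorem}

\begin{theorem}[\cite{JS}]\label{Thm:Third}
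For every bi-order on $\pi_1(M)$, if $G_2$ has a maximal convex subgroup then that subgroup is $G_3$.
\end{theorem}

Their main theorem says that the lower central series nevertheless need not be convex.

\begin{theorem}[\cite{JS}]\label{Thm:Main}
The fundamental group of every untwisted hyperbolic punctured torus bundle has a non-standard bi-order.
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{Thm:Main}.
The proof uses nothing about the torus, so we state it in the following more general form.

\begin{theorem}\label{Thm:General}
Let $G$ be a free group of finite rank at least two.
Let $h$ be an automorphism of $G$, and suppose that every eigenvalue of the induced map $h_+$ on $G/G_2$ is real and positive.
Then $G\rtimes_h\ZZ$ has a non-standard bi-order.
\end{theorem}

The idea is to start from a bi-order $\prec$ on $G$ that does not depend on $h$, and to declare that
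\[
f<g \quad\text{when}\quad h^n(f)\prec h^n(g)\text{ for all large }n.
\]
Invariance under $h$ is then automatic.
We define $\prec$ using coefficients of the Magnus expansion.
Along an orbit of $h$, each coefficient is a sum of polynomials times positive exponentials, so its sign is eventually constant.
This makes $<$ a total order.
Reading the coefficients in a suitable sequence makes $<$ non-standard.

\subsection{Earlier constructions}

Perron and Rolfsen~\cite{PR} show that the hypothesis of Theorem~\ref{Thm:General} yields a standard bi-order.
Johnson and Segerman keep a bi-order supplied by this result on $[G_2,G_2]$, and build new ones on $G/G_2$ and $G_2/[G_2,G_2]$.
To do so they pass to the $\ZZ^2$ cover of the fiber and take a basis for its homology.
They compute the actions of the deck group and the monodromy on this basis, and order the basis by an eigenvector.
They then check invariance on each of the three layers.

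Earlier, Rolfsen and Wiest~\cite[Theorem~7]{RW} bi-ordered $\pi_1(M)$ using the same cover, together with a Magnus expansion of $G_2$ in infinitely many variables.
They do not discuss convexity, but the test in \cite[Section~5]{JS} shows that their orders are also non-standard.
Related constructions with infinite cyclic covers appear in work of Cai, Clay, and Rolfsen~\cite{CCR} and of Johnson and Le~\cite{JL}.

Our proof needs no cover, no basis for $G_2$ or its homology, and no choice of eigenvector.
It does not assume that $\pi_1(M)$ is bi-orderable.
It also applies to once-punctured fibers of higher genus, which gives examples of the kind asked for in \cite[Section~1.1]{JS}.

Several ingredients are borrowed.
Ordering a free group by Magnus coefficients is classical \cite[Section~3.2]{CR}; we change only the sequence in which they are read.
The observation that $h$ acts in each degree by a tensor power of $h_+$ is the key step of Perron and Rolfsen \cite[Lemma~4.5]{PR}, and we reprove the form that we need.
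Our limits are limits in Sikora's topology on the space of orders~\cite{Sik}, though we use no facts about that space.

\subsection{Structure of the paper}

Section~\ref{Sec:Orders} contains two general lemmas on bi-orders, and Section~\ref{Sec:Bundles} collects elementary facts about $\pi_1(M)$.
In Section~\ref{Sec:Maximal} we deduce Theorems~\ref{Thm:Top} and~\ref{Thm:Third}.
In Section~\ref{Sec:Nonstandard} we prove Theorems~\ref{Thm:Main} and~\ref{Thm:General}, and then recover Johnson and Segerman's result that $G_2$ may have no maximal convex subgroup.
The proof of the main theorem consists only of Lemma~\ref{Lem:Limit} and Sections~\ref{Sec:Initial}--\ref{Sec:Proof}.

\section{Bi-orders and convex subgroups}\label{Sec:Orders}

\subsection{Convex subgroups}

The convex subgroups of a bi-ordered group are nested.
Indeed, if $C$ and $D$ are convex and $g\in C-D$, then all of $D$ lies between $g^{-1}$ and $g$, so $D\subset C$.
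Thus there is at most one maximal convex subgroup.
A non-trivial finitely generated bi-ordered group has one, namely the union of its proper convex subgroups.

\begin{theorem}[H\"older; see {\cite[Theorem~2.6]{CR}}]\label{Thm:Holder}
A bi-ordered group whose only convex subgroups are itself and the trivial group embeds, preserving order, in $(\RR,+)$.
\end{theorem}

This is usually stated for Archimedean orders.
Our hypothesis implies that one, because the elements lying between two powers of a given element form a convex subgroup.
The following consequence is well known; see for instance \cite[Section~4]{Mul}.

\begin{lemma}\label{Lem:Scale}
Let $N$ be a normal subgroup of a bi-ordered group $\Gamma$, and let $C$ be a maximal convex subgroup of $N$.
Then there are homomorphisms $\mu\from N\to\RR$ and $\chi\from\Gamma\to\RR$ such that $\ker\mu=C$ and
\[
\mu(xgx^{-1})=e^{\chi(x)}\mu(g)\qquad\text{for all }x\in\Gamma,\ g\in N.
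\]
\end{lemma}

\begin{proof}
By uniqueness, $C$ is normal in $\Gamma$.
The order descends to $N/C$, and Theorem~\ref{Thm:Holder} identifies $N/C$ with a non-zero subgroup of $\RR$.
Let $\mu$ be the quotient map.
Conjugation by $x$ induces an order-preserving automorphism of this subgroup.
For elements $s$ and $t>0$, the ratio $s/t$ is determined by the pairs of integers $(p,q)$ with $qs<pt$.
So the automorphism preserves ratios, and is multiplication by a positive number $e^{\chi(x)}$.
Composing conjugations shows that $\chi$ is a homomorphism.
\end{proof}

\subsection{Constructing bi-orders as limits}

\begin{definition}
Let $h$ be an automorphism of a group $G$.
A bi-order $\prec$ on $G$ \emph{converges} under $h$ if, for each pair $f\neq g$, the comparison between $h^n(f)$ and $h^n(g)$ is the same for all large $n$.
Its \emph{limit} $<$ is given by this eventual comparison.
\end{definition}

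\begin{lemma}\label{Lem:Limit}
The limit is an $h$-invariant bi-order on $G$, and it extends to a bi-order on $G\rtimes_h\ZZ$.
\end{lemma}

\begin{proof}
The relation $<$ is total by assumption.
Transitivity and invariance under multiplication hold for each $n$, and so hold in the limit.
Applying $h$ only shifts $n$.

Write $\tau$ for the generator of $\ZZ$, with $\tau g\tau^{-1}=h(g)$.
Set $f\tau^j<g\tau^k$ if $j<k$, or if $j=k$ and $f<g$.
The formula $f\tau^j\cdot g\tau^k=fh^j(g)\tau^{j+k}$ shows that this is a bi-order.
\end{proof}

\section{Punctured torus bundles}\label{Sec:Bundles}

We take the monodromy of $M$ to fix the boundary of the fiber pointwise, and put the basepoint there.
Choose a basis $\alpha,\beta$ of $G$ for which the boundary is $c=[\alpha,\beta]$.
Then $h(c)=c$.

The conjugates of $c$ generate $G_2$, so $G_2/G_3$ is cyclic.
Also $c\notin G_3$, since the map from $G$ onto the integer Heisenberg group kills $G_3$ but not $c$.

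\begin{lemma}\label{Lem:Homs}
\leavevmode
\begin{enumerate}
\item Every homomorphism $\pi_1(M)\to\RR$ vanishes on $G$.
\item If $u\from G\to\RR$ is a non-zero homomorphism and $u\circ h$ is a multiple of $u$, then $\ker u=G_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
An integer eigenvalue of $h_+$ would divide $\det h_+=1$, so there is none.
In (1), the restriction to $G$ gives an $h_+$-invariant functional on $G/G_2\cong\ZZ^2$.
This is zero because $1$ is not an eigenvalue.
In (2), the kernel of $u$ in $\ZZ^2$ is $h_+$-invariant and has rank at most one.
If it were non-zero, a generator would be an eigenvector with an integer eigenvalue.
\end{proof}

\section{Maximal convex subgroups}\label{Sec:Maximal}

We apply Lemma~\ref{Lem:Scale} with $\Gamma=\pi_1(M)$ and with $N$ equal to $\Gamma$, $G$, and $G_2$ in turn.
In each case $\mu$ is non-zero because $C\neq N$.

\begin{proof}[Proof of Theorem~\ref{Thm:Top}]
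Both $\Gamma$ and $G$ are finitely generated, so both have maximal convex subgroups.
For $N=\Gamma$, Lemma~\ref{Lem:Homs}(1) shows that $\mu$ factors through $\Gamma/G\cong\ZZ$.
Hence $\ker\mu=G$.
For $N=G$, we have $\mu\circ h=e^{\chi(\tau)}\mu$.
Hence $\ker\mu=G_2$ by Lemma~\ref{Lem:Homs}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Third}]
Take $N=G_2$.
By Lemma~\ref{Lem:Homs}(1), $\chi$ vanishes on $G$.
So $\mu([x,g])=0$ for all $x\in G$ and $g\in G_2$, and $\mu$ factors through $G_2/G_3$.
A non-zero homomorphism from a cyclic group to $\RR$ is injective.
Hence $\ker\mu=G_3$.
\end{proof}

\section{A non-standard bi-order}\label{Sec:Nonstandard}

Until Section~\ref{Sec:NoMax}, let $G$ and $h$ be as in Theorem~\ref{Thm:General}.
Fix a basis $\alpha_1,\dots,\alpha_r$ of $G$.

\subsection{The initial order}\label{Sec:Initial}

Let $R$ be the ring of real formal power series in non-commuting variables $X_1,\dots,X_r$.

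\begin{theorem}[Magnus~\cite{Mag}; see {\cite[Section~5.5]{MKS}}]\label{Thm:Magnus}
The assignment $\alpha_i\mapsto 1+X_i$ embeds $G$ in the multiplicative group of series with constant term $1$.
Moreover, $\bigcap_k G_k=\{1\}$.
\end{theorem}

We regard $G$ as a subset of $R$.
Linear parts add under multiplication in $G$, so the linear part of $g$ is its class in $G/G_2$, written in the basis $X_1,\dots,X_r$.

Define the \emph{weight} of a monomial to be the number of its letters other than $X_1$.
List the monomials by increasing weight, then by increasing degree, and then alphabetically.
This is a well-ordering, so every non-zero series has a \emph{first term}.
For $f,g\in G$, set
\[
f\prec g\quad\text{when the first term of $g-f$ has positive coefficient.}
\]
This is a total order.
Adding letters to either end of a monomial moves it later in the list.
So multiplying a series on either side by an element of $G$ leaves its first term unchanged.
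Therefore $\prec$ is a bi-order.

\subsection{The limit}

The substitution $X_i\mapsto h(\alpha_i)-1$ extends $h$ to a ring endomorphism of $R$, which we also call $h$.
For $f\neq g$ in $G$, let $w(f,g)$ be the earliest monomial that occurs in at least one of the series $h^n(g-f)$, for $n\geq0$.

\begin{lemma}\label{Lem:Converges}
The coefficient of $w(f,g)$ in $h^n(g-f)$ is non-zero and of constant sign for all large $n$.
Hence $\prec$ converges under $h$, and in the limit $f<g$ exactly when this sign is positive.
\end{lemma}

\begin{proof}
Let $d$ be the degree of $w(f,g)$.
The map $h$ acts linearly on the finite-dimensional space of series modulo terms of degree greater than $d$.
Since $h(X_i)$ is $h_+(X_i)$ plus terms of higher degree, this action is block triangular, with diagonal blocks $h_+^{\otimes k}$ for $0\leq k\leq d$.
Its eigenvalues are products of eigenvalues of $h_+$, and so are positive.

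By the Jordan normal form, the coefficient in question equals $\sum_j p_j(n)\lambda_j^n$ for all $n\geq0$, where the $p_j$ are real polynomials and the $\lambda_j$ are distinct positive numbers.
By the choice of $w(f,g)$, some $p_j$ is non-zero.
Among those, the term with the largest $\lambda_j$ dominates, which proves the first claim.
The rest follows because no earlier monomial occurs in any $h^n(g-f)$.
\end{proof}

\subsection{Proof of Theorems~\ref{Thm:Main} and~\ref{Thm:General}}\label{Sec:Proof}

Let $J\subset R$ be the two-sided ideal of series all of whose monomials have weight at least two.

\begin{lemma}\label{Lem:Weight}
Every element of $[G_2,G_2]$ is congruent to $1$ modulo $J$.
Each $G_k$ contains an element $b_k$ that is not.
\end{lemma}

\begin{proof}
Both claims follow from the identity
\[
[f,g]-1=\big((f-1)(g-1)-(g-1)(f-1)\big)f^{-1}g^{-1}.
\]
Setting $X_2,\dots,X_r$ to zero maps $R$ to a commutative ring, and so sends $G_2$ to $1$.
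Thus for $f,g\in G_2$, all monomials of $f-1$ and $g-1$ have weight at least one.
By the identity, $[f,g]-1\in J$.
This gives the first claim.

Now let $b_1=\alpha_2$ and $b_{k+1}=[\alpha_1,b_k]$.
By the identity and induction, the lowest degree part of $b_k-1$ is $L_k$, where $L_1=X_2$ and $L_{k+1}=X_1L_k-L_kX_1$.
The monomial $X_1^{k-1}X_2$ has weight one and has coefficient $1$ in $L_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:General}]
By Lemmas~\ref{Lem:Converges} and~\ref{Lem:Limit}, the limit $<$ extends to a bi-order on $G\rtimes_h\ZZ$.
We show that it is non-standard.

Let $g\in[G_2,G_2]$ and let $k\geq1$.
Every $h^n(g)$ also lies in $[G_2,G_2]$, so by Lemma~\ref{Lem:Weight},
\[
h^n(b_k-g)\equiv h^n(b_k-1)\pmod J\qquad\text{for all }n\geq0.
\]
Since $b_k-1\notin J$, the monomial $w(1,b_k)$ has weight at most one.
The congruence then shows that $w(g,b_k)=w(1,b_k)$, with the same coefficient for each $n$.
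So $b_k$ lies on the same side of $g$ as it does of $1$.
The same holds for $g^{-1}$, and therefore $g$ lies between $b_k^{-1}$ and $b_k$.

Thus if $G_k$ is convex, it contains $[G_2,G_2]$.
This cannot hold for all $k$, because $\bigcap_kG_k$ is trivial while a non-abelian free group is not solvable.
\end{proof}

Theorem~\ref{Thm:Main} is the case in which $r=2$ and the eigenvalues are $\lambda$ and $1/\lambda$.

\subsection{An order with no third maximal convex subgroup}\label{Sec:NoMax}

We return to the punctured torus bundle $M$.
Johnson and Segerman also show that the hypothesis of Theorem~\ref{Thm:Third} can fail.
A second limit produces an order of the kind they construct, again without a cover.

\begin{proposition}[\cite{JS}]
There is a bi-order on $\pi_1(M)$ for which $G_3$ is not convex and $G_2$ has no maximal convex subgroup.
\end{proposition}

\begin{proof}
Choose a non-zero homomorphism $u\from G\to\RR$ with $u\circ h=\lambda u$.
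By Lemma~\ref{Lem:Homs}(2) its kernel is $G_2$, so we may scale it to have $u(\alpha)=1$.
Let $G$ act on $\RR$ by $\alpha\cdot z=2z$ and $\beta\cdot z=2^{u(\beta)}z+1$.
Each $x\in G$ acts by an affine map of slope $2^{u(x)}$.
A direct calculation gives $c\cdot z=z+1$, so $xcx^{-1}$ translates by $2^{u(x)}$.

Set $f\prec' g$ if $f\cdot z<g\cdot z$ for all large $z$.
When $f$ and $g$ act by the same map, compare them using the $h$-invariant bi-order constructed above.
This defines a bi-order $\prec'$ on $G$.

To see that $\prec'$ converges, it suffices to show that for each $g\neq1$ the sign of $h^n(g)$ is eventually constant.
If $u(g)\neq0$, this sign is that of $\lambda^nu(g)$.
Otherwise $g\in G_2$, and we can write $g=\prod_i x_ic^{m_i}x_i^{-1}$.
Since $h(c)=c$, the element $h^n(g)$ translates by
\[
\sum_i m_i\,2^{\lambda^n u(x_i)}.
\]
Collect the terms with equal values of $u(x_i)$.
If they all cancel, the sign is decided by the $h$-invariant order, and so is constant.
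If not, the surviving term with the largest $u(x_i)$ dominates, because $\lambda^n\to\infty$.

By Lemma~\ref{Lem:Limit}, the limit $<'$ extends to a bi-order on $\pi_1(M)$.
Now $h^n(c)$ translates by $1$, while $h^n([\alpha,c])$ translates by $2^{\lambda^n}-1$.
Hence
\[
1<'c<'[\alpha,c].
\]
As $[\alpha,c]\in G_3$ and $c\in G_2-G_3$, the subgroup $G_3$ is not convex in $G_2$.
By Theorem~\ref{Thm:Third}, $G_2$ has no maximal convex subgroup.
\end{proof}

\end{document}
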